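\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\del}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\begin{center}
{\large\bf Poisson Algebra of Differential Forms at Degenerate Points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The canonical form of Chu and Ho for a Poisson differential algebra requires an invertible Poisson tensor. We remove this hypothesis. Germs in dimension $n$, at a point of corank $s$, correspond bijectively to equivalence classes of certain symplectic brackets in $s+n$ variables which are at most quadratic in the last $n$. Under a rank condition at the point, a smooth germ is analytic in suitable coordinates and is determined by its $n^4$-jet. Under a codimension condition, germs are completely classified by finitely many constants, which solve a Yang--Baxter equation modulo the isotropy algebra. Examples show that none of the thresholds in these conditions can be lowered, and that every Lie algebra occurs as an isotropy algebra.
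\end{abstract}

\section{Introduction}

A Poisson bracket on differential forms is the first-order part of a differential calculus on a quantum space \cite{CH,BM}. In basic examples, such as Poisson--Lie groups and duals of Lie algebras, the Poisson tensor is degenerate and its rank varies. It is therefore desirable to have a local theory which assumes nothing about the rank.

Chu and Ho \cite{CH} proved that an invertible Poisson tensor is quadratic in suitable coordinates, and that its finitely many coefficients determine the bracket of all forms. Hawkins \cite{Haw} described the general structure as a flat, torsion-free contravariant connection with vanishing metacurvature, and recovered the quadratic form in the symplectic case. Boucetta and Saassai \cite{BS} extended it to regular points, assuming that the connection vanishes along the kernel of the Poisson tensor. For recent use of these brackets in sigma models see \cite{AS}. We know of no earlier classification at singular points, or at regular points without that assumption.

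In Sec.~2 we recall the definitions and introduce the quadratic brackets, called models, which serve as canonical forms. In Sec.~3 we show that minimal models classify all germs (Theorem~\ref{T1}). The theorem of \cite{CH} is the case of corank zero. In positive corank a model contains functions of the transverse variables, and the next two sections give conditions under which these reduce to constants. The conditions involve two numbers $\mu\ge\nu$, computed by algebra from the structure functions at the point. In Sec.~4 we prove analyticity and finite determinacy for $\mu\ge3$ (Theorem~\ref{T2}). In Sec.~5 we attach an algebraic invariant to each germ, and show that it determines the germ for $\nu\ge3$ and can be prescribed freely for $\nu\ge4$ (Theorem~\ref{T3}). In Sec.~6 we realize every Lie algebra with $\nu\ge4$ and show that the thresholds are optimal.

Several ideas come from elsewhere. Dual pairs and transverse structures are due to Weinstein \cite{W}, and symplectic realizations were applied to metacurvature by Hawkins \cite[Sec.~5]{Haw}. Lemma~\ref{cot} is a version, over a base, of Koszul duality for quadratic Poisson structures \cite{Sh}. The elliptic gauge of Sec.~4 follows Malgrange's method \cite{Mal}. The form of Theorem~\ref{T3} and the order-by-order arguments are patterned on the classification of formal dynamical $r$-matrices by Etingof and Schiffmann \cite{ES}.

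\section{Definition of Poisson Differential Algebras and Their Models}

Unless otherwise stated, objects are real and smooth, and are considered near the origin. Repeated indices are summed.

\begin{df}[\cite{CH}]
A {\em Poisson differential algebra} is the algebra of differential forms on a manifold, with a bilinear bracket of degree zero such that
\begin{gather*}
(f,g)=-(-1)^{|f||g|}(g,f),\qquad (f,gh)=(f,g)h+(-1)^{|f||g|}g(f,h),\\
(f,(g,h))=((f,g),h)+(-1)^{|f||g|}(g,(f,h)),\\
d(f,g)=(df,g)+(-1)^{|f|}(f,dg).
\end{gather*}
A {\em germ} is the germ of such a bracket at $0\in\R^n$. Two germs are {\em isomorphic} if they differ by a change of coordinates fixing $0$.
\end{df}

The {\em structure functions} $P,\G$ are defined by
\[
(x^i,x^j)=P^{ij},\qquad (x^i,dx^j)=\G^{ij}_k\,dx^k .
\]
The Leibniz rule for $d$ gives
\begin{gather}
\del_kP^{ij}=\G^{ij}_k-\G^{ji}_k,\label{tor}\\
(dx^i,dx^j)=\tfrac12R^{ij}_{kl}\,dx^kdx^l,\qquad R^{ij}_{kl}=\del_k\G^{ij}_l-\del_l\G^{ij}_k .\label{R}
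\end{gather}
Conversely, let $P$ be antisymmetric and let (\ref{tor}) hold. Then $R^{ij}_{kl}$ is symmetric in $i,j$, and these formulas define a bracket with all the required properties except possibly the Jacobi identity. It suffices to check that identity on the generators $x^i,dx^i$.

\begin{df}
A {\em model} of type $(s,n)$ is a Poisson bracket on $\R^s\times\R^n$, defined for small $y$ and nondegenerate at the origin, of the form
\begin{equation}\label{model}
\begin{aligned}
\{y^a,y^b\}&=\pi^{ab}(y),\\
\{y^a,\Phi^A\}&=\gamma^{aA}_B(y)\Phi^B+v^{aA}(y),\\
\{\Phi^A,\Phi^B\}&=\tfrac12r^{AB}_{CD}(y)\Phi^C\Phi^D+f^{AB}_C(y)\Phi^C+g^{AB}(y).
\end{aligned}
\end{equation}
It is {\em minimal} if $\pi(0)=0$. An {\em equivalence} is an invertible change of coordinates which fixes the origin and has the form
\begin{equation}\label{equiv}
y\mapsto\chi(y),\qquad \Phi\mapsto N(y)\Phi+V(y).
\end{equation}
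\end{df}

Equivalences take models to models and preserve minimality.

Call a function {\em invariant} if it commutes with all the $y^a$. The Hamiltonian vector fields of the $y^a$ are independent near the origin and span an involutive distribution. So there are $n$ independent invariants $x^1,\dots,x^n$ vanishing at the origin, and every invariant is a function of these. Their Hamiltonian vector fields are independent and tangent to the fibres $y=\text{const}$. Hence the matrix
\[
E^{kA}=\{x^k,\Phi^A\}
\]
is invertible. We define $P$ and $\G$ by
\begin{equation}\label{PG}
P^{ij}=\{x^i,x^j\},\qquad \{x^i,E^{jA}\}=\G^{ij}_kE^{kA}.
\end{equation}
The Jacobi identity shows that $P^{ij}$ is invariant, and that
\begin{equation}\label{yE}
\{y^a,E^{kA}\}=\gamma^{aA}_BE^{kB},\qquad
\{y^a,\{x^i,E^{jA}\}\}=\gamma^{aA}_B\{x^i,E^{jB}\}.
\end{equation}
Therefore $\G^{ij}_k$ is invariant too, and $P,\G$ are functions of $x$.

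In terms of the one-forms $e_A$ defined by $dx^k=E^{kA}e_A$, Eq.~(\ref{PG}) says that for invariants $f,g$
\begin{equation}\label{intr}
dg=\{g,\Phi^A\}e_A,\qquad (f,g)=\{f,g\},\qquad (f,dg)=\{f,\{g,\Phi^A\}\}\,e_A .
\end{equation}
The construction thus does not depend on the choice of the $x^i$. It is also unchanged by (\ref{equiv}), since invariants commute with $N(y)$ and $V(y)$. For $s=0$ one may take $x=\Phi$, and (\ref{model}), (\ref{intr}) are the canonical form of \cite{CH}.

\section{Solutions at an Arbitrary Point}

\begin{thm}\label{T1}
For every model, (\ref{PG}) gives the structure functions of a Poisson differential algebra. This induces a bijection from the equivalence classes of minimal models of type $(s,n)$ onto the isomorphism classes of germs on $\R^n$ for which $P(0)$ has corank $s$.
\end{thm}

We begin by encoding the graded Jacobi identities in an ordinary one. Let $P$ be antisymmetric and $\G$ arbitrary. Let $C_{kl}(x,p)=-C_{lk}(x,p)$ be polynomials of degree at most two in $p_1,\dots,p_n$ which vanish at $p=0$. Put
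\begin{equation}\label{cotm}
\{x^i,x^j\}=-P^{ij},\qquad \{x^i,p_k\}=B^i_k:=\delta^i_k+\G^{ij}_kp_j,\qquad \{p_k,p_l\}=C_{kl}.
\end{equation}

\begin{lem}\label{cot}
The bracket (\ref{cotm}) is Poisson if and only if $P,\G$ are the structure functions of a Poisson differential algebra and $C_{kl}=-\frac12R^{ij}_{kl}p_ip_j$.
\end{lem}

\begin{proof}
Let $J(f,g,h)$ be the cyclic sum of $\{f,\{g,h\}\}$. The equation $J(x^i,x^j,x^k)=0$ is the Jacobi identity of $P$. Next,
\begin{align*}
J(x^i,x^j,p_m)&=\del_mP^{ij}-\G^{ij}_m+\G^{ji}_m-F^{ijk}_mp_k,\\
J(x^i,p_a,p_b)&=-P^{il}\del_lC_{ab}+B^i_l\frac{\del C_{ab}}{\del p_l}
+\big[B^l_a\del_lB^i_b+\G^{il}_bC_{la}-(a\leftrightarrow b)\big],
\end{align*}
where
\[
F^{ijk}_m=\big[P^{il}\del_l\G^{jk}_m+\G^{jk}_l\G^{il}_m-(i\leftrightarrow j)\big]-\G^{lk}_m\del_lP^{ij}.
\]
The $p$-independent part of the first expression vanishes exactly when (\ref{tor}) holds. Given this, the terms of degree zero and one in the second vanish exactly when $\del C_{ab}/\del p_i=-R^{ij}_{ab}p_j$, that is, for the stated $C$. With this $C$ we get
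\[
J(x^i,p_a,p_b)=\tfrac12M^{ijk}_{ab}p_jp_k,\qquad J(p_a,p_b,p_c)=-\tfrac12Q_{abc},
\]
where
\begin{align*}
M^{ijk}_{ab}&=P^{il}\del_lR^{jk}_{ab}+\G^{il}_aR^{jk}_{lb}-\G^{il}_bR^{jk}_{la}\\
&\quad+\big[\G^{lk}_a\del_l\G^{ij}_b-\G^{lk}_b\del_l\G^{ij}_a-\G^{ij}_lR^{lk}_{ab}+(j\leftrightarrow k)\big],\\
Q_{abc}&=p_ip_jp_k\sum_{(a,b,c)}\big(R^{ij}_{lc}R^{lk}_{ab}-\G^{lk}_c\del_lR^{ij}_{ab}\big).
\end{align*}
The last sum is cyclic, and we have used $\sum_{(a,b,c)}\del_cR^{ij}_{ab}=0$.

On the side of forms, put $\theta=p_idx^i$ with constant $p$. The derivation property gives
\begin{align*}
(x^i,(x^j,dx^k))-(x^j,(x^i,dx^k))-(P^{ij},dx^k)&=F^{ijk}_m\,dx^m,\\
(x^i,(dx^j,dx^k))-((x^i,dx^j),dx^k)-(dx^j,(x^i,dx^k))&=\tfrac12M^{ijk}_{ab}\,dx^adx^b,\\
(\theta,(\theta,\theta))&=\tfrac16Q_{abc}\,dx^adx^bdx^c .
\end{align*}
So the two sets of Jacobi identities coincide.
\end{proof}

For a Poisson differential algebra, (\ref{cotm}) is a model of type $(n,n)$, with $(x,p)$ in the role of $(y,\Phi)$. We call it the {\em cotangent model}. Its middle relation reads $\{f,p_k\}dx^k=df+p_j(f,dx^j)$. This keeps its form under a change of coordinates which preserves $p_kdx^k$, and so does the vanishing of $C$ at $p=0$. By the lemma, coordinate changes therefore act on the cotangent model by their cotangent lifts.

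\paragraph{Every germ comes from a minimal model.}
In the cotangent model, let $\hat x^j$ be the invariant which equals $x^j$ on $p=0$. The condition $\{x^i,\hat x^j\}=0$ gives $\hat x^j=x^j+P^{kj}p_k+O(p^2)$. By (\ref{tor}),
\[
\{\hat x^j,p_m\}=\delta^j_m+(\G^{jk}_m+\del_mP^{kj})p_k+O(p^2)=\delta^j_m+\G^{kj}_mp_k+O(p^2).
\]
In particular $\{\hat x^i,\cdot\}=\del/\del p_i$ along $p=0$. Evaluating (\ref{PG}) there, we recover the original $P$ and $\G$.

Any model can now be {\em reduced} to a minimal one. Choose among the $y^a$ functions $q^i$, as many as the rank of $\pi(0)$, such that $\{q^i,q^j\}$ is invertible at the origin. Let $c_{ij}(y)$ be the inverse matrix. The symplectic submanifold $q=0$ carries the Dirac bracket
\begin{equation}\label{dirac}
\{f,g\}_{\rm red}=\{f,g\}-\{f,q^i\}c_{ij}\{q^j,g\}.
\end{equation}
Counting degrees in $\Phi$ shows that this is a model, and it is minimal by the choice of $q$. The correction in (\ref{dirac}) vanishes when $f$ is invariant. Hence the $x^i$ restrict to invariants of the reduced model, with the same $E$, $P$ and $\G$. Reducing the cotangent model proves surjectivity in Theorem~\ref{T1}.

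\paragraph{Every model gives a germ.}
Let $W$ be a model, with symplectic form $\omega$ near the origin. Give $W\times W$, with points $(w',w)$, the form $\omega'-\omega$. Its bracket $\{\,,\}_2$ is the difference of the brackets of the two factors. The submanifold $\Sigma=\{y'=y\}$ is coisotropic, and its characteristic vector fields are $Y^a=\{y'^a-y^a,\cdot\}_2$. Define functions $x^i,p_k$ on $W\times W$ by
\begin{equation}\label{xp}
x^i=x^i(w),\qquad \Phi'^A-\Phi^A=p_kE^{kA}(w).
\end{equation}
On $\Sigma$ we have $Y^a(\Phi'^A-\Phi^A)=\gamma^{aA}_B(\Phi'^B-\Phi^B)$. Comparison with (\ref{yE}) gives $Y^ap_k=0$ on $\Sigma$, and clearly $Y^ax^i=0$. These $2n$ functions are independent on $\Sigma$, which has dimension $2n+s$. So they are coordinates on the local symplectic reduction of $\Sigma$, and their reduced brackets are the restrictions of $\{\,,\}_2$.

We have $\{x^i,x^j\}_2=-P^{ij}$. Applying $\{x^i,\cdot\}_2$ to (\ref{xp}) gives
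\[
E^{iA}=\{x^i,p_k\}_2\,E^{kA}-p_j\G^{ij}_kE^{kA},
\]
so $\{x^i,p_k\}_2=\delta^i_k+\G^{ij}_kp_j$. Since $p$ is affine in $\Phi'$, the bracket $\{p_k,p_l\}_2$ has degree at most two in $\Phi'$ for fixed $w$, and hence in $p$. The points of $\Sigma$ with $p=0$ are those with $w'=w$, and there
\[
E^{kA}E^{lB}\{p_k,p_l\}_2=\{\Phi'^A-\Phi^A,\Phi'^B-\Phi^B\}_2=0 .
\]
Thus the reduced Poisson bracket has the form (\ref{cotm}). By Lemma~\ref{cot}, $P$ and $\G$ define a Poisson differential algebra, and the reduction of $\Sigma$ is its cotangent model.

\paragraph{The minimal model is unique.}
Suppose now that $W$ is minimal. At the origin the $dy^a$ span an isotropic subspace, and the $dx^i$ span its symplectic orthogonal. So this subspace is the kernel of $P(0)$, and the corank is $s$. Split $x=(q,z)$, so that the $n-s$ functions $q^i$ have an invertible matrix of brackets. We show that $W$ is equivalent to the reduction of the cotangent model to $q=0$. The latter depends only on $P$ and $\G$, so this will finish the proof of Theorem~\ref{T1}.

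The submanifold $S=\{q=0\}$ of $W$ is symplectic of dimension $2s$. At the origin the $dy^a$ are orthogonal to the $dq^i$, so they restrict to a basis of a Lagrangian subspace of $T_0^*S$. They are combinations of the $dx^i$, so the $dz^a$ restrict to a basis of the same subspace. Choose a Lagrangian submanifold of $S$ through the origin on which the $y^a$ are coordinates. Then the $z^a$ are coordinates on it too. Write it as the image of $\lambda(y)=(y,\Phi_\lambda(y))$.

Since $\lambda^*\omega=0$, the map $W\to\Sigma$, $w'\mapsto(w',\lambda(y'))$, pulls $\omega'-\omega$ back to $\omega$. Its composite with the reduction of $\Sigma$ is
\[
(y,\Phi)\longmapsto\Big(q=0,\quad z=z(\lambda(y)),\quad p=\big(\Phi-\Phi_\lambda(y)\big)E(\lambda(y))^{-1}\Big).
\]
This is a symplectomorphism onto a neighbourhood of the origin in the submanifold $q=0$ of the cotangent model, and it has the form (\ref{equiv}). It preserves the brackets for all $\Phi$, because they are polynomial in $\Phi$. \hfill$\Box$

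\medskip
Two comments are in order. First, the theorem gives canonical coordinates on the manifold itself. In a minimal model, order the $\Phi^A$ so that $(v^{ab}(0))_{a,b\le s}$ is invertible. Take the invariants which agree with $y^1,\dots,y^s,\Phi^{s+1},\dots,\Phi^n$ on the slice $\Phi^1=\dots=\Phi^s=0$. The equations $\{y^a,x^i\}=0$ can be solved algebraically for their derivatives normal to the slice. Hence $P$ and $\G$ are rational in $\Phi^{s+1},\dots,\Phi^n$. If $\pi$ and $\gamma$ vanish identically, one can arrange $v^{aA}=\delta^{aA}$. These coordinates are then invariants themselves and $P$ is quadratic. This is the case treated in \cite{BS}.

Second, one cannot in general work with affine coordinates on the symplectic leaves alone. On the dual of the quaternions, with linear functions $x_a$, the formulas $(x_a,x_b)=x_{ab-ba}$ and $(x_a,dx_b)=dx_{ab}$ define a Poisson differential algebra. Its generic leaves are two-spheres, which admit no flat affine structure.

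\section{Properties of the Solutions}

Let $K^j$ be the space of $j$-vector fields on $\R^n$ whose coefficients are polynomials in $\Phi$ of degree at most $j$. Thus $K^1$ is the Lie algebra of affine vector fields. Put
\[
L=\Lambda(\del_{y^1},\dots,\del_{y^s})\otimes K ,
\]
graded by multivector degree. It is a finite-dimensional algebra under the wedge product. A model, minimal or not, is a bivector $\Pi(y)$ with values in $L^2$. Write $\iota^a$ for contraction with $dy^a$ and $\del_a$ for differentiation in $y^a$. The Jacobi identity is
\begin{equation}\label{jac}
\E(\Pi):=\tfrac12[\Pi,\Pi]=\iota^a\Pi\wedge\del_a\Pi+\tfrac12[\Pi,\Pi]_0=0 .
\end{equation}
Here $[\,,]_0$ is the Schouten bracket with $y$ frozen, and the formula fixes our sign convention. Set
\[
\sigma^a=\iota^a\Pi(0)\in L^1,\qquad \sigma(\zeta)=\zeta_a\sigma^a,\qquad D=\sigma^a\wedge\del_a .
\]
Then $D^2=0$. Let $H^{k,j}$ be the cohomology of $D$ at the $L^j$-valued homogeneous polynomials of degree $k$ in $y$.

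An equivalence can be written $\psi_u={\rm id}+u$, where $u(y)$ takes values in $L^1$. The pullback $\psi_u^*\Pi$ is a smooth function of $(y,u,\del u)$, and is analytic if $\Pi$ is. Its linearization in $u$ is the Lie derivative along $u$, whose first-order part is $\iota^a\Pi\wedge\del_au$. In particular, for $u$ homogeneous of degree $k+1\ge2$,
\begin{equation}\label{gauge}
\psi_u^*\Pi=\Pi+Du+O(|y|^{k+1}).
\end{equation}

The {\em isotropy algebra} of the model is
\[
\h=\{\sigma(\zeta):\zeta\in\ker\pi(0)\}\subset K^1 .
\]
It is unchanged by the reduction (\ref{dirac}), and equivalences act on it through the linear map $N(0)$. By Theorem~\ref{T1} it is an invariant of the germ, up to linear maps of $\R^n$. In the cotangent model it consists of the vector fields
\[
\zeta_i\big(\delta^i_k+\G^{ij}_k(0)p_j\big)\,\del/\del p_k,\qquad \zeta\in\ker P(0).
\]
So it depends only on $P(0)$ and $\G(0)$, and it is an affine realization of the usual isotropy Lie algebra $\ker P(0)$.

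Homogenize an affine vector field $\rho(\Phi)=v+\gamma\Phi$ to the linear map $\hat\rho(\tau,\Phi)=\tau v+\gamma\Phi$ from $\C^{n+1}$ to $\C^n$. Define
\[
\mu=\min_{0\ne\rho\in\h_\C}{\rm rank}\,\hat\rho,\qquad
\nu={\rm codim}\,\Delta,\qquad \Delta=\bigcup_{0\ne\rho\in\h_\C}\ker\hat\rho .
\]
Let $\mu_\R$ be the minimum rank over nonzero real $\rho$. All three numbers are $\infty$ in the symplectic case. Otherwise a dimension count gives
\begin{equation}\label{munu}
\mu_\R\ge\mu\ge\nu\ge\mu-\dim\h+1 .
\end{equation}

\begin{thm}\label{T2}
Consider a smooth germ on $\R^n$.
\begin{enumerate}
\item[(a)] If $\mu_\R\ge3$, there are coordinates in which $P$ and $\G$ are real analytic.
\item[(b)] If $\mu\ge3$, every smooth germ whose structure functions have the same $n^4$-jet at $0$ is isomorphic to the given one.
\end{enumerate}
\end{thm}

Both parts rest on the following property of the symbol of $D$.

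\begin{lem}\label{exact}
Let $0\ne\zeta\in\C^s$. Suppose that $\mu\ge3$, or that $\zeta$ is real and $\mu_\R\ge3$. Then the sequence $0\to L^0_\C\to L^1_\C\to L^2_\C\to L^3_\C$ given by $\sigma(\zeta)\wedge$ is exact.
\end{lem}

\begin{proof}
If $\zeta\notin\ker\pi(0)$, some $\iota^a\sigma(\zeta)$ is a nonzero constant, and a multiple of $\iota^a$ is a contracting homotopy. Otherwise $\rho=\sigma(\zeta)$ is a nonzero element of $\h_\C$, and it suffices to treat $K$ in place of $L$. Homogenization identifies $K^j_\C$ with $\C[\tau,\Phi]_j\otimes\Lambda^j\C^n$. Write $\hat\rho=\sum_{i=1}^m\ell_iw_i$ with independent linear forms $\ell_i$ and independent vectors $w_i$, where $m\ge3$. The complex $\C[\tau,\Phi]\otimes\Lambda\C^n$ is the Koszul complex of the regular sequence $\ell_1,\dots,\ell_m$, tensored with an exterior algebra. It is therefore exact in degrees less than $m$, and $K_\C$ is a direct summand of it.
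\end{proof}

\paragraph{Analyticity.}
We use two standard facts about second-order systems with as many equations as unknowns.
\begin{itemize}
\item If a smooth system is satisfied at the origin by $u=0$ and is elliptic there, it has a smooth local solution $u=O(|y|^2)$ \cite[Ch.~14, Secs.~3--4]{Tay}.
\item Smooth solutions of an analytic elliptic system are analytic \cite{Mor}.
\end{itemize}
Let $\Pi$ be a model with $\mu_\R\ge3$, and let $D^*$ be the formal adjoint of $D$ for some Euclidean metric on $L$. By Lemma~\ref{exact}, $D^*D+DD^*$ is elliptic on functions with values in $L^1$ or in $L^2$. The system
\[
D^*(\psi_u^*\Pi)+DD^*u=(D^*\Pi)(0)
\]
is satisfied at the origin by $u=0$, and its principal part there is $D^*D+DD^*$. Take a solution $u=O(|y|^2)$ and put $\Pi'=\psi_u^*\Pi$. Then $\Pi'(0)=\Pi(0)$, and applying $D$ to the system gives $DD^*\Pi'=0$. Hence
\[
D^*\E(\Pi')+DD^*\Pi'=0 .
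\]
This system for $\Pi'$ has polynomial coefficients, and by (\ref{jac}) its principal part at the origin is again $D^*D+DD^*$. So $\Pi'$ is analytic. An analytic model has analytic invariants $x^i$, and (\ref{PG}) proves part (a).

\begin{lem}\label{det}
Let $\Pi,\Pi'$ be models of the same type with $\mu\ge3$. Suppose that $\Pi'-\Pi=O(|y|^{k_0})$ for some $k_0\ge1$, and that $H^{k,2}=0$ for all $k\ge k_0$. Then they define isomorphic germs.
\end{lem}

\begin{proof}
Let $\Pi'-\Pi=B+O(|y|^{k+1})$, with $B$ homogeneous of degree $k\ge k_0$. The terms of degree $k-1$ in $\E(\Pi')-\E(\Pi)=0$ give $DB=0$. So $B=Du$, and (\ref{gauge}) removes $B$. Repeating this, we find that the two models are formally equivalent.

By the preceding paragraph we may replace both by equivalent analytic models, with analytic invariants $x$ and $x'$. A formal equivalence takes formal invariants to formal invariants, and these are power series in $x$. We thus obtain a formal change of coordinates between two analytic germs. It remains to show that it converges.

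After a polynomial change of coordinates it has the form $x+O(|x|^3)$. Its cotangent lift is then a formal equivalence $\psi_u$ between the two cotangent models, with $u=O(|x|^2)$. The series $u$ takes values in the subspace $L^1_0\subset L^1$ on which the translation part $V$ of (\ref{equiv}) vanishes. It solves an analytic first-order system, whose symbol at the origin is $\sigma(\zeta)\wedge:L^1_0\to L^2$. Here $L$ and $\sigma$ refer to the cotangent model. By Lemma~\ref{exact}, the kernel of $\sigma(\zeta)\wedge$ on $L^1_\C$ is spanned by $\sigma(\zeta)$, whose translation part is $\zeta$. So the symbol is injective for every complex $\zeta\ne0$.

By the Nullstellensatz, the transposed symbol
\[
\R[\zeta]\otimes(L^2)^*\longrightarrow\R[\zeta]\otimes(L^1_0)^*
\]
is onto in some degree $m+1\ge2$. Differentiate the system $m$ times. The resulting equations are affine in the derivatives of $u$ of order $m+1$, and their coefficient matrix is injective at the origin. Solving for these derivatives, we see that the collection $U$ of derivatives of order at most $m$ satisfies $\del_iU=G_i(x,U)$ with analytic $G_i$. Then $U(tx)$ is the formal solution of
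\[
dU/dt=x^iG_i(tx,U)
\]
with the given initial value. The solution of this ordinary differential equation at $t=1$ is analytic in small $x$, so $U$ converges.
\end{proof}

\paragraph{The order of the jet.}
For part (b) we apply Lemma~\ref{det} to cotangent models. The hypothesis $\mu\ge3$ excludes $n=1$. On $\mathbb P^{n-1}$, Lemma~\ref{exact} gives an exact sequence of vector bundles
\[
0\to L^0(-3)\to L^1(-2)\to L^2(-1)\to L^3\to\mathcal Q\to0 .
\]
With $\dim L^1=n^2+2n$ and $\dim L^2=\binom n2+n^2(n+1)+\binom n2\binom{n+2}2$, the degree of $\mathcal Q$ is
\[
\kappa=\dim L^2-2\dim L^1+3=\tfrac14n^4+\tfrac32n^3-\tfrac34n^2-5n+3\le n^4 .
\]
A sheaf with such a linear resolution is $0$-regular in the sense of Castelnuovo and Mumford. Over $\C$, exterior powers of a $0$-regular vector bundle are $0$-regular \cite[Sec.~1.8]{Laz}. So $\mathcal Q^*(\kappa)\cong\Lambda^{{\rm rk}\,\mathcal Q-1}\mathcal Q$ is $0$-regular, and $H^1(\mathcal Q^*(k-1))=0$ for $k\ge\kappa$.

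Dualize the sequence, twist by $k-1$ and take global sections. For $k\ge\kappa$ it follows that
\[
\C[\zeta]_{k-1}\otimes(L^3)^*\to\C[\zeta]_k\otimes(L^2)^*\to\C[\zeta]_{k+1}\otimes(L^1)^*
\]
is exact. This is the transpose of the complex of $D$, so $H^{k,2}=0$ for $k\ge n^4$. Finally, if two pairs $(P,\G)$ have the same $n^4$-jet, their cotangent models differ by $O(|x|^{n^4})$. Lemma~\ref{det} completes the proof of Theorem~\ref{T2}. \hfill$\Box$

\section{Classification by Constants}

\begin{df}
A {\em Yang--Baxter pair} on $\R^n$ consists of a Lie subalgebra $\h\subset K^1$ and a bivector $r\in K^2$, taken modulo $\h\wedge K^1$, such that
\begin{equation}\label{YB}
[\h,r]\subset\h\wedge K^1,\qquad [r,r]\in\h\wedge K^2 .
\end{equation}
We require also that evaluation at $\Phi=0$ be injective on $\h$, and that $r(0)$ project to a nondegenerate bivector on $\R^n/\h(0)$. Two pairs are {\em isomorphic} if they are related by an invertible linear map of $\R^n$.
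\end{df}

The conditions do not depend on the representative $r$. For $\h=0$ they say that $r$ is a Poisson tensor of degree at most two which is invertible at $0$. These are the data of \cite{CH}.

For a minimal model, write
\begin{equation}\label{Pi0}
\Pi_0:=\Pi(0)=\del_{y^a}\wedge\rho^a+r .
\end{equation}
The $\rho^a=\sigma^a$ form a basis of $\h$, and $r\in K^2$. At $y=0$, Eq.~(\ref{jac}) gives $[\Pi_0,\Pi_0]\in\h\wedge L^2$. Sort this relation by the number of factors $\del_{y^a}$. It is then seen to be equivalent to $[\h,\h]\subset\h$ together with (\ref{YB}). The remaining requirements express the nondegeneracy of $\Pi_0$ at $\Phi=0$.

Since $\pi(0)=0$, an equivalence acts on $\Pi_0$ by linear changes of $y$ and $\Phi$, and by $r\mapsto r+\rho^a\wedge\xi_a$. Arbitrary $\xi_a\in K^1$ are obtained from $u=y^a\xi_a$. By Theorem~\ref{T1}, every germ therefore has a Yang--Baxter pair, well defined up to isomorphism.

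\begin{thm}\label{T3}
\begin{enumerate}
\item[(a)] Two smooth germs with $\nu\ge3$ are isomorphic if and only if their Yang--Baxter pairs are isomorphic.
\item[(b)] Every Yang--Baxter pair with $\nu\ge4$ is the pair of an analytic germ.
\end{enumerate}
In particular, the isomorphism classes of germs with $\nu\ge4$ are in bijection with those of Yang--Baxter pairs with $\nu\ge4$.
\end{thm}

For $\h=0$ this follows at once from Theorem~\ref{T1}, so assume $\h\ne0$. Now $D=\rho^a\wedge\del_a$.

\begin{lem}\label{van}
$H^{k,j}=0$ for $k\ge1$ and $j<\nu$.
\end{lem}

\begin{proof}
The operator $D$ acts only on the factor $K$ of $L$, so it suffices to treat $K$. Fix $m\ge1$ and consider the complex of free $\C[\tau,\Phi]$-modules
\[
F^j=\C[y]_{m-j}\otimes\Lambda^j\C^n\otimes\C[\tau,\Phi],\qquad 0\le j\le\min(m,\nu),
\]
with differential $\hat\rho^a\wedge\del_a$. Locally off $\Delta$ the $\hat\rho^a$ are part of a basis. Identifying them with the $dy^a$ turns the differential into that of de Rham. By the polynomial Poincar\'e lemma, the complex is exact off $\Delta$ except possibly at its last term.

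The acyclicity lemma \cite[Lemme~1.8]{PS} implies the following. If a complex $0\to F^0\to\dots\to F^c$ of finite free modules over a polynomial ring is exact at $F^0,\dots,F^{c-1}$ off a closed set of codimension at least $c$, then it is exact at these terms everywhere. So our complex is exact for $j<\min(m,\nu)$. Take the summand which has degree $j$ in $(\tau,\Phi)$ at the term $F^j$, and put $m=k+j$.
\end{proof}

Part (a) follows. If the pairs are isomorphic, we can choose minimal models with the same $\Pi_0$. Then Lemma~\ref{det} applies with $k_0=1$, since $\mu\ge\nu\ge3$.

\paragraph{Formal existence.}
For (b), define $\Pi_0$ by (\ref{Pi0}). We look for $\Pi=\sum\Pi_k$, with $\Pi_k$ homogeneous of degree $k$ in $y$. The part of degree $k$ of (\ref{jac}) is $D\Pi_{k+1}=-O_k$, where
\begin{equation}\label{Ok}
O_k=\sum_{\substack{i+j=k+1\\ i,j\ge1}}\iota^a\Pi_i\wedge\del_a\Pi_j+\frac12\sum_{i+j=k}[\Pi_i,\Pi_j]_0 .
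\end{equation}
The term $O_0$ lies in $\h\wedge L^2$, so it is $D$-exact. Let $k\ge1$, and suppose that the equations of lower degree have been solved. Then $T=\Pi_0+\dots+\Pi_k$ satisfies $\E(T)=O_k+O(|y|^{k+1})$. The part of degree $k-1$ of the identity $[T,[T,T]]=0$ is $DO_k=0$. Since $H^{k,3}=0$, we can solve for $\Pi_{k+1}$.

\paragraph{Convergence.}
Let $U$ be a graded complement of $\h\wedge L$ in $L$. Multiplication $\Lambda\h\otimes U\to L$ is onto and commutes with $D$. We claim that it is bijective in degrees $j\le3$. Suppose that this holds below degree $j$, and let $\alpha$ be an element of degree $j$ of the kernel. Its component in $1\otimes U$ vanishes, so $\alpha=D\eta$ with $\eta$ linear in $y$. The image of $\eta$ in $L^{j-1}$ is closed, hence exact by Lemma~\ref{van}. By induction $\eta$ itself is exact, and so $\alpha=0$.

In these degrees, $D$ is therefore the de Rham differential on $U$-valued forms, with $\rho^a$ in the role of $dy^a$. An exact $i$-form with coefficients of degree $k$ has $i\ge1$. Its contraction with the Euler vector field, divided by $k+i$, is a primitive. Define the norm of a polynomial as the sum of the norms of its coefficients. We can thus choose $\Pi_{k+1}$ so that
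\[
\|\Pi_{k+1}\|\le C\|O_k\|/(k+1),
\]
with $C$ independent of $k$. Put $a_k=\|\Pi_k\|$. Since $\|\del_a\Pi_j\|\le ja_j$, Eq.~(\ref{Ok}) gives
\[
a_{k+1}\le C'\Big(\sum_{\substack{i+j=k+1\\ i,j\ge1}}a_ia_j+\sum_{i+j=k}a_ia_j\Big).
\]
So $\sum_{k\ge1}a_kt^k$ is majorized by the solution of $A=C'\big(A^2+t(a_0+A)^2\big)$ with $A(0)=0$. This solution is analytic by the implicit function theorem. Hence $\Pi$ converges to a minimal model with the given pair, and Theorem~\ref{T3} is proved. \hfill$\Box$

\section{Examples and the Case of Corank One}

\paragraph{Every Lie algebra occurs.}
Let $\g$ be a real Lie algebra of dimension $s$. By Ado's theorem we may assume $\g\subset\mathfrak{gl}_m$, with $m\ge s+3$. On $\mathfrak{gl}_m^*\times{\rm Mat}_m$, with linear functions $\ell_X$ on the first factor and matrix coordinate $G$ on the second, put
\[
\{\ell_X,\ell_Y\}=\ell_{[X,Y]},\qquad \{\ell_X,G\}=GX,\qquad \{G,G\}=0 .
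\]
This Poisson bracket is nondegenerate at $\ell=0$, $G=1$. Let the $y^a$ be the $\ell_X$ for a basis of $\g$. Let the $\Phi^A$ be the $\ell_X$ for a basis of a complement, together with the entries of $G-1$. We obtain a minimal model with $\h\cong\g$. The map $G\mapsto GX$ has rank at least $m$ for $X\ne0$, so $\nu\ge4$ by (\ref{munu}).

By the uniqueness proof in Sec.~3, the transverse Poisson structure of the germ is $-\pi$, which is isomorphic to that of $\g^*$. Weinstein's splitting theorem \cite{W} shows that $\g^*\times\R^{2(m^2-s)}$, with the second factor symplectic, carries a Poisson differential algebra near the origin. For semisimple $\g$, the space $\g^*$ alone carries none near its origin. Indeed, $\G(0)$ would define a left-symmetric product on $\g$, and there is no such product \cite{Hel}.

\paragraph{The threshold three is optimal.}
Take canonical pairs $(y,\Phi^1)$, $(\Phi^3,\phi)$, $(\Phi^4,\Phi^5)$ on $\R^6$. For any function $c$, replace $\phi$ by
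\[
\Phi^2=\phi+\Phi^1\Phi^3+c(y)(\Phi^4)^2 .
\]
The nonzero brackets are
\begin{gather*}
\{y,\Phi^1\}=\{\Phi^3,\Phi^2\}=\{\Phi^4,\Phi^5\}=1,\qquad \{y,\Phi^2\}=\Phi^3,\\
\{\Phi^2,\Phi^1\}=c'(y)(\Phi^4)^2,\qquad \{\Phi^2,\Phi^5\}=2c(y)\Phi^4 .
\end{gather*}
This is a minimal model of type $(1,5)$ with $\mu_\R=\mu=\nu=2$.

Any model with $s=1$ has the form $\del_y\wedge\rho(y)+r(y)$. Let $Z$ be the set of $y$ for which $r(y)$ is congruent modulo $\rho(y)\wedge K^1$ to a bivector of degree at most one. The germ of $Z$ is preserved by equivalences. In our example the quadratic part of every element of $\rho\wedge K^1$ is divisible by $\Phi^3$, so $Z=\{c'=0\}$.

Choose $c$ flat at $0$, with $c'$ vanishing exactly at $0$ and at the points $1/j$. By Theorem~\ref{T1}, the resulting germ is not isomorphic to the one with $c=0$. Yet the two have the same Yang--Baxter pair, and their structure functions have the same Taylor series in the invariants $y,\ \Phi^2-\Phi^1\Phi^3,\ \Phi^3,\Phi^4,\Phi^5$. Moreover, the germ is not analytic in any coordinates. If it were, it would have an analytic minimal model. For such a model $Z$ is defined by comparing ranks of analytic matrices, so it either contains or misses a punctured neighbourhood of $0$. Thus Theorems~\ref{T2}(a), \ref{T2}(b) and \ref{T3}(a) all fail with $2$ in place of $3$.

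The real part of the holomorphic version of this example has $\mu_\R=3$ and $\mu=2$. The same invariant, with $\rho(y)$ replaced by the span of the two real vector fields, distinguishes $c=0$ from $c=y^k$ for every $k\ge2$. So $\mu$ cannot be replaced by $\mu_\R$ in Theorem~\ref{T2}(b).

\paragraph{The threshold four is optimal.}
Use coordinates $a_1,a_2,a_3,b_1,b_2,w,t$ on $\R^7$, with the origin moved to $a=0$, $t=0$, $b_1=b_2=w=1$. Put
\begin{align*}
\rho&=b_1\del_{a_1}+b_2\del_{a_2}+\del_{a_3},\qquad
X=a_2\del_{a_2}+b_2\del_{b_2}-a_1\del_{a_1}-b_1\del_{b_1},\\
\Pi_\beta&=\del_y\wedge\rho+w^2\del_{a_3}\wedge\del_w+\beta(y,w)\,\del_{a_1}\wedge\del_{a_2}+b_1^2\del_{b_1}\wedge\del_{a_1}+X\wedge\del_t .
\end{align*}
The Pfaffian of $\Pi_\beta$ is $\pm w^2b_1^2b_2^2$. The field $X$ preserves each of the five terms. The only nonzero Schouten brackets between these terms are those of the third with the first and with the second. They give
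\[
\E(\Pi_\beta)=(\del_y\beta-w^2\del_w\beta)\,\Theta,\qquad
\Theta=\del_{a_1}\wedge\del_{a_2}\wedge\del_{a_3}=\rho\wedge\del_{a_1}\wedge\del_{a_2}.
\]
For $\beta=w$ this lies in $\rho\wedge K^2$. So $\Pi_0=\Pi_{\beta=w}$ defines a Yang--Baxter pair with $\h=\R\rho$. Here $\Delta=\{\tau=b_1=b_2=0\}$ and $\nu=3$.

Suppose that a germ has this pair. It then has a minimal model with $\Pi(0)=\Pi_0$. For $\beta=w+yw^2$ we have $\E(\Pi_\beta)=-2yw^3\Theta$, which vanishes at $y=0$. So the linear terms of $\Pi$ and $\Pi_\beta$ differ by a $D$-closed term. By Lemma~\ref{van} and (\ref{gauge}) we may assume $\Pi=\Pi_\beta+y^2B+O(y^3)$ with $B\in L^2$. The linear term of (\ref{jac}) is then
\[
\rho\wedge B=w^3\Theta .
\]
At $b_1=b_2=0$, the coefficient of $\Theta$ on the left has degree at most two in $w$, a contradiction. Thus Theorem~\ref{T3}(b) fails for $\nu=3$.

\section{Conclusion}

We have extended the canonical form of \cite{CH} to every point of every Poisson differential algebra, together with a complete equivalence criterion. Its second conclusion, that finitely many constants describe the structure, is false in general. It remains true for $\mu\ge3$, and for $\nu\ge4$ the admissible constants are exactly the Yang--Baxter pairs.

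Two limitations should be stated. At a point where $P$ vanishes, Theorem~\ref{T1} removes no variables and is only a reformulation, although Theorem~\ref{T2} still applies when its hypotheses hold. Also, while the thresholds are optimal, the conditions are not necessary for an individual germ. On the line, $(x,dx)=\G(x)dx$ with $\G(0)\ne0$ has $\mu=1$, but it becomes $(x',dx')=dx'$ in the coordinate $x'=\int dx/\G$. We do not know a necessary and sufficient condition for finite determinacy. Any such condition must involve more of (\ref{jac}) than the rank of its symbol.

\end{document}
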